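\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\Alg}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sharpnorm}[1]{\abs{#1}_{\mathrm e}}
\newcommand{\pn}[1]{{\mathcal P}(#1)}
\DeclareMathOperator{\spec}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{The spectral radius in Banach $\GenC$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vernaeve's spectral radius formula for Banach subalgebras of the Colombeau algebra $\Gen_B$ built on a Banach algebra $B$. The proof applies the classical Cauchy estimate to a representative, and needs neither generalized holomorphic functions nor duality theory. It also shows that the spectral radius is attained.
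\end{abstract}

\section{Introduction}
In Colombeau's theory of generalized functions \cite{Colombeau}, the role of the scalars is played by a ring $\GenC$ of generalized complex numbers. Functional analysis over this ring was developed by Garetto \cite{Garetto}, and Vernaeve \cite{V} introduced a spectral theory for Banach $\GenC$-algebras. In general such algebras behave badly: a spectrum may even be empty \cite[Ex.~7.1]{V}. However, if $\Alg$ is a Banach subalgebra of the Colombeau algebra $\Gen_B$ of a complex Banach algebra $B$, with ultra-pseudo-norm $\mathcal P$, then the spectral radius formula
\[
r_\Alg(u)=\lim_{n\to\infty}\pn{u^n}^{1/n}
\]
holds for every $u\in\Alg$ \cite[Thm.~9.18]{V}. We regard this as the main theorem of \cite{V}, and it is the subject of this note.

The proof in \cite{V}, the only earlier one that we know, carries the classical argument over to $\GenC$. The resolvent is composed with generalized linear functionals and shown to be holomorphic on a generalized domain. The result is glued to a power series with a cut-off function, and the power series expansion and unicity theorems of \cite{V_analytic} are applied. The functionals are then removed by means of the Banach--Steinhaus theorem and the norming functionals of \cite{Garetto}.

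We prove the formula in the same generality without any of these steps (theorem \ref{thm_formula}). Let $(u_\eps)_\eps$ represent $u$. If the powers of $u_\eps$ are large, then Cauchy's estimate gives a complex number of large modulus at which the resolvent of $u_\eps$ is large. Choosing one such number for each term of a sequence $\eps_k\to0$, we write down a spectral value of $u$ of the largest possible sharp norm. In particular, the supremum defining $r_\Alg(u)$ is a maximum, which is not stated in \cite{V}.

The ingredients are known. Lemma \ref{lemma_Cauchy} is the estimate behind the usual proof of the classical formula \cite[Thm.~10.13]{Rudin}; in the theory of pseudospectra it is a standard bound for powers \cite[\S 16]{TE}. Lemma \ref{lemma_criterion} is essentially one half of \cite[Cor.~9.2]{V}, and proposition \ref{prop_upper}, the easy inequality, condenses \cite[Thm.~4.16, Prop.~4.35]{V}. Spectral values are obtained from the spectra of the $u_\eps$ in \cite[Thm.~9.7]{V}, and extracting a sequence $(\eps_k)_k$ is a common device, used throughout \cite{V}. What we add is the direct construction in the proof of theorem \ref{thm_formula}. All the results of \cite{V} that we need are proved below.

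\section{Preliminaries}
\subsection{Banach algebras}
Throughout, $B$ is a complex Banach algebra with unit, $\norm 1=1$, not necessarily commutative. We put $\norm{a^{-1}}:=\infty$ if $a\in B$ is not invertible. We use the following textbook facts \cite[Ch.~10]{Rudin}. The spectrum $\sigma(a)$ of $a\in B$ is nonempty and compact, and $z\mapsto(z-a)^{-1}$ is holomorphic on its complement. For $\abs z>\norm a$, we have $(z-a)^{-1}=\sum_{j\ge0}a^jz^{-j-1}$, whence
\begin{equation}\label{eq_Neumann}
\norm{(z-a)^{-1}}\le\frac1{\abs z-\norm a}.
\end{equation}

\begin{lemma}[Cauchy's estimate]\label{lemma_Cauchy}
Let $a\in B$, $R>0$ and $n\in\N$. Then
\[
\norm{a^n}\le R^{n+1}\sup_{\abs z\ge R}\norm{(z-a)^{-1}}.
\]
\end{lemma}
\begin{proof}
We may assume that the supremum is finite, so that $\sigma(a)\subseteq\{\abs z<R\}$. Termwise integration over a large circle gives $a^n=\frac1{2\pi i}\oint z^n(z-a)^{-1}\,dz$. By Cauchy's theorem, the circle can be shrunk to $\abs z=R$.
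\end{proof}

\subsection{Generalized numbers and the algebra $\Gen_B$}
A net $(u_\eps)_{\eps\in(0,1)}$ in $B$ is \emph{moderate} if, for some $b\in\R$, $\norm{u_\eps}\le\eps^b$ for small $\eps$. It is \emph{negligible} if this holds for every $b\in\R$. The algebra $\Gen_B$ consists of the classes $u=[(u_\eps)_\eps]$ of moderate nets modulo negligible nets, and
\[
\pn u:=\inf\{e^{-b}: b\in\R,\ \norm{u_\eps}\le\eps^b\text{ for small }\eps\}.
\]
It is immediate that $\pn u=0$ only for $u=0$, and that
\[
\pn{u+v}\le\max(\pn u,\pn v),\qquad \pn{uv}\le\pn u\pn v.
\]
We identify $\GenC:=\Gen_\C$ with the central subring $\GenC1$ of $\Gen_B$, and write $\sharpnorm\lambda:=\pn\lambda$ for $\lambda\in\GenC$ (the \emph{sharp norm}). For $S\subseteq(0,1)$, $e_S\in\GenC$ is the class of the characteristic function of $S$. Thus $e_S\ne0$ iff $S$ contains arbitrarily small $\eps$.

A \emph{Banach sub-$\GenC$-algebra} of $\Gen_B$ is a subring $\Alg\supseteq\GenC$ that is complete for the metric $\pn{u-v}$. By the ultrametric inequality, a series in $\Alg$ converges as soon as its terms tend to $0$.

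\section{Spectral values}
In this section, $\Alg$ is a Banach sub-$\GenC$-algebra of $\Gen_B$ and $u=[(u_\eps)_\eps]\in\Alg$.

\begin{df}[{\cite[Defs.~4.1, 4.34]{V}}]
The \emph{spectrum} $\spec_\Alg(u)$ is the set of those $\lambda\in\GenC$ for which there are no $v\in\Alg$ and $S\subseteq(0,1)$ with
\begin{equation}\label{eq_inverse}
(\lambda-u)v=v(\lambda-u)=e_S\ne0.
\end{equation}
The \emph{spectral radius} of $u$ is $r_\Alg(u):=\sup\{\sharpnorm\lambda:\lambda\in\spec_\Alg(u)\}$.
\end{df}

\begin{lemma}\label{lemma_criterion}
Let $(\lambda_\eps)_\eps$ be a net in $\C$ such that, for each $k\in\N$,
\[
\norm{(\lambda_\eps-u_\eps)^{-1}}>\eps^{-k}\quad\text{for small }\eps.
\]
Then $(\lambda_\eps)_\eps$ is moderate and $\lambda:=[(\lambda_\eps)_\eps]\in\spec_\Alg(u)$.
\end{lemma}
\begin{proof}
By \eqref{eq_Neumann}, $\abs{\lambda_\eps}\le\norm{u_\eps}+1$ for small $\eps$, so the net is moderate. Suppose that \eqref{eq_inverse} holds with $v=[(v_\eps)_\eps]$. For small $\eps\in S$, both $(\lambda_\eps-u_\eps)v_\eps$ and $v_\eps(\lambda_\eps-u_\eps)$ lie within $1/2$ of $1$. By \eqref{eq_Neumann}, they have inverses of norm at most $2$. Hence $\lambda_\eps-u_\eps$ is invertible and $\norm{(\lambda_\eps-u_\eps)^{-1}}\le2\norm{v_\eps}$, for small $\eps\in S$. As $(v_\eps)_\eps$ is moderate and $e_S\ne0$, this contradicts the hypothesis.
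\end{proof}

\begin{prop}\label{prop_upper}
If $\lambda\in\spec_\Alg(u)$, then $\sharpnorm\lambda\le\pn{u^m}^{1/m}$ for each $m\ge1$.
\end{prop}
\begin{proof}
Suppose that $\pn{u^m}^{1/m}<e^{-s}<\sharpnorm\lambda$ for some $s\in\R$. Let $\lambda=[(\lambda_\eps)_\eps]$ and $S:=\{\eps:\abs{\lambda_\eps}>\eps^s\}$. Then $e_S\ne0$. Let $\mu\in\GenC$ be represented by $1/\lambda_\eps$ on $S$ and by $0$ elsewhere, and let $w:=\mu u$. Since $\sharpnorm\mu\le e^s$, we have $\pn{w^m}<1$. Hence $w^n\to0$, and $\sum_{n\ge0}w^n$ converges in $\Alg$ to an inverse of $1-w$. As $\mu(\lambda-u)=e_S(1-w)$, the element $v:=\mu(1-w)^{-1}$ satisfies \eqref{eq_inverse}, a contradiction.
\end{proof}

\section{The spectral radius formula}
\begin{thm}\label{thm_formula}
Let $B$ be a complex Banach algebra, $\Alg$ a Banach sub-$\GenC$-algebra of $\Gen_B$ and $u\in\Alg$. Then
\[
r_\Alg(u)=\lim_{n\to\infty}\pn{u^n}^{1/n}.
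\]
Moreover, $r_\Alg(u)=\sharpnorm\lambda$ for some $\lambda\in\spec_\Alg(u)$.
\end{thm}
\begin{proof}
Let $L:=\limsup_n\pn{u^n}^{1/n}\le\pn u$. It suffices to find $\lambda\in\spec_\Alg(u)$ with $\sharpnorm\lambda\ge L$, since then, by proposition \ref{prop_upper},
\[
L\le\sharpnorm\lambda\le r_\Alg(u)\le\liminf_{n\to\infty}\pn{u^n}^{1/n}\le L.
\]
Let $u=[(u_\eps)_\eps]$ and choose $\lambda_\eps\in\sigma(u_\eps)$ for each $\eps$. If $L=0$, we are done by lemma \ref{lemma_criterion}. So let $L=e^{-t}$ with $t\in\R$.

Fix $k\ge1$ and let $s:=t+1/k$. Suppose that
\begin{equation}\label{eq_bound}
\sup_{\abs z\ge\eps^s}\norm{(z-u_\eps)^{-1}}\le\eps^{-k}
\end{equation}
for all small $\eps$. For these $\eps$ and every $n$, lemma \ref{lemma_Cauchy} gives $\norm{u_\eps^n}\le\eps^{(n+1)s-k}$. Hence $\pn{u^n}\le e^{k-(n+1)s}$, and $L\le e^{-s}<L$, which is absurd.

Thus, for each $k$, \eqref{eq_bound} fails for arbitrarily small $\eps$. We can therefore choose $\eps_1>\eps_2>\cdots\to0$ and $z_k\in\C$ with
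\[
\abs{z_k}\ge\eps_k^{\,t+1/k}\qquad\text{and}\qquad\norm{(z_k-u_{\eps_k})^{-1}}>\eps_k^{-k}.
\]
Redefine $\lambda_{\eps_k}:=z_k$ for each $k$, and leave the other $\lambda_\eps$ unchanged. Then $\norm{(\lambda_\eps-u_\eps)^{-1}}>\eps^{-k}$ whenever $\eps\le\eps_k$, so $\lambda:=[(\lambda_\eps)_\eps]\in\spec_\Alg(u)$ by lemma \ref{lemma_criterion}. Finally, if $\abs{\lambda_\eps}\le\eps^b$ for small $\eps$, then taking $\eps=\eps_k$ gives $b\le t+1/k$ for all large $k$. Hence $b\le t$, which shows that $\sharpnorm\lambda\ge e^{-t}=L$.
\end{proof}

\begin{rem}
The construction of $\lambda$ does not involve $\Alg$. So a single $\lambda$ realizes the spectral radius of $u$ in every Banach sub-$\GenC$-algebra of $\Gen_B$ that contains $u$.
\end{rem}

The theorem cannot be obtained by applying the classical formula to each $u_\eps$, and the points $z_k$ may have to lie outside $\sigma(u_{\eps_k})$. This is shown by the nilpotent Jordan blocks familiar from the theory of pseudospectra \cite{TE}; a different example is \cite[Ex.~9.10]{V}.

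\begin{ex}
Let $B$ be the algebra of bounded operators on $\ell^2$, with orthonormal basis $(\delta_j)_{j\ge1}$. Let $u_\eps\delta_j:=\delta_{j+1}$ if $j\le1/\eps$, and $u_\eps\delta_j:=0$ otherwise. Then $\sigma(u_\eps)=\{0\}$ for each $\eps$, whereas $r_{\Gen_B}(u)=1$ for $u:=[(u_\eps)_\eps]$.
\end{ex}
\begin{proof}
Each $u_\eps$ is nilpotent, and $\norm{u_\eps^n}=1$ for $\eps\le1/n$. Hence $\pn{u^n}=1$ for each $n$, and theorem \ref{thm_formula} applies to $\Gen_B$, which is complete \cite[Prop.~3.4]{Garetto}.
\end{proof}

\end{document}
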